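\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\a{\alpha}
\def\de{\delta}
\def\ep{\varepsilon}
\def\la{\lambda}
\def\cD{{\mathcal D}}
\def\cN{{\mathcal N}}
\def\cW{{\mathcal W}}

\title[Small deviations of linear fractional stable sheets]
{Small deviations of linear fractional stable sheets:
exact rate, conditioning and skewness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the exact logarithmic order of the small ball probabilities, in the
uniform norm, of the continuous linear fractional $\a$-stable sheet, for any
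number of parameters and any skewness intensity. One bound is read from the
wavelet coefficients of the driving noise. The other rests on two general
results. First, a symmetric stable process has the same small deviation rate
as almost every one of its Gaussian components, as conjectured by Aurzada,
Lifshits and Linde. Second, for $1<\a<2$, a strictly stable process has the
same small deviation rate as its symmetrization.
\end{abstract}

\maketitle

\section{Introduction and main results}

Fix $1<\a<2$, an integer $N\ge1$ and indices
\begin{equation}\label{eq:H}
1/\a<H_1=\dots=H_q<H_{q+1}\le\dots\le H_N<1,
\end{equation}
so that $q\in\{1,\dots,N\}$ is the multiplicity of the smallest index. Let
$Z_\a$ be a strictly $\a$-stable random measure on $\R^N$ with Lebesgue control
measure and an arbitrary skewness intensity $\beta:\R^N\to[-1,1]$; see
\cite{ST}. The linear fractional stable sheet (LFSS) is the field
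\begin{equation}\label{eq:X}
X(t)=\int_{\R^N}h_H(t,s)\,Z_\a(ds),\qquad
h_H(t,s)=\prod_{\ell=1}^N
\Big\{(t_\ell-s_\ell)_+^{H_\ell-1/\a}-(-s_\ell)_+^{H_\ell-1/\a}\Big\}.
\end{equation}
Under \eqref{eq:H} it has a continuous version, whose regularity was studied by
Ayache, Roueff and Xiao \cite{ARX}. It is symmetric when $\beta\equiv0$.

For a process $V$ indexed by a countable set $T$ we write
\[
\|V\|=\sup_{t\in T}|V(t)|,\qquad \phi(V,\ep)=-\log\P(\|V\|\le\ep).
\]
For LFSS, $T$ is the set of dyadic points of $[0,1]^N$, so that $\|X\|$ is the
uniform norm on the cube. The small deviation problem asks for the order of
$\phi(X,\ep)$ as $\ep\to0$.

When $N=1$ and $\beta\equiv0$, Lifshits and Simon \cite{LS} proved that
$\ep^{1/H_1}\phi(X,\ep)$ has a positive and finite limit; see also \cite{Sa}.
With several parameters, the sharp results concern the Gaussian analogue of
\eqref{eq:X}. The case $q=1$ is treated in \cite{MS} and the case $q=2$ in
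\cite{Ta,BL}. For the Brownian sheet with $N\ge3$, the upper bound of
\cite{DKLL} stayed unmatched for a long time (see \cite{BLV}). Bilyk, Neumayer
and Ullrich \cite{BNU} recently proved that it is sharp, and extended this to
fractional Brownian sheets. For symmetric stable processes there is a general
lower bound for $\phi$, due to Li and Linde \cite{LL}, and a general upper
bound, due to Aurzada, Lifshits and Linde \cite{ALL}. They need not agree, and
the estimates of \cite[Section 7]{ALL} for the ordinary stable sheet leave a
logarithmic gap. We know of no sharp result for LFSS with $N\ge2$, nor for
$N=1$ with nonzero skewness.

Our first theorem settles all these cases.

\begin{theorem}\label{th:lfss}
Assume \eqref{eq:H}. Put $\gamma=0$ if $q=1$, and
\begin{equation}\label{eq:gamma}
\gamma=\frac1{H_1}\Big[(q-1)\Big(H_1+1-\frac1\a\Big)+\frac12\Big]
\qquad\text{if } q\ge2 .
\end{equation}
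There are positive and finite constants $c_1,c_2$, not depending on the
skewness intensity, such that for all small $\ep>0$,
\[
c_1\,\ep^{-1/H_1}|\log\ep|^{\gamma}\le\phi(X,\ep)\le
c_2\,\ep^{-1/H_1}|\log\ep|^{\gamma}.
\]
\end{theorem}

The power of $\ep$ does not depend on $\a$, but the power of the logarithm
does. Putting formally $\a=2$, $H_1=1/2$ and $q=N$ in \eqref{eq:gamma} returns
the exponent $2N-1$ of the Brownian sheet. We do not study the existence of a
small deviation constant, nor the range $H_1\le1/\a$.

The lower bound uses the main device of \cite{ARX}. Testing the kernel $h_H$
against a tensor product of compactly supported wavelets produces a tensor
product of well localized fractional primitives. In \cite{ARX} this leads to
the irregularity of the paths. Here we apply it at once to all the wavelets
whose supports have a given volume.

The upper bound is first proved for $\beta\equiv0$, by conditioning on the
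jumps. Our second theorem shows that such a conditioning never loses the rate.
Let $0<\a<2$, let $(S,\sigma)$ be a $\sigma$-finite measure space and let
$f_t\in L^\a(S,\sigma)$ for $t\in T$. Let $\Pi=\{(\rho_i,s_i)\}$ be a Poisson
process on $(0,\infty)\times S$ with intensity
$\rho^{-1-\a}d\rho\,\sigma(ds)$, and let $(g_i)$ be independent standard normal
variables, independent of $\Pi$. Set
\begin{equation}\label{eq:Y}
Y(t)=\sum_i\rho_i\,g_i\,f_t(s_i),\qquad
\phi^\Pi(Y,\ep)=-\log\P(\|Y\|\le\ep\mid\Pi).
\end{equation}
Every symmetric $\a$-stable process indexed by $T$ has a version of this form
\cite{ST}, and $Y$ is centered Gaussian given $\Pi$.

\begin{theorem}\label{th:cond}
Let $0<\a<2$. There is a constant $c_3\ge1$, depending only on $\a$, such that
for every process \eqref{eq:Y} and every $\ep>0$,
\begin{equation}\label{eq:cond}
\E\exp\big\{c_3^{-1}\phi^\Pi(Y,c_3\ep)\big\}\le\exp\{\phi(Y,\ep)\}.
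\end{equation}
\end{theorem}

\begin{corollary}\label{cor:ALL}
Let $\Lambda(\ep)=\ep^{-\tau}L(1/\ep)$, where $\tau>0$ and $L$ is slowly
varying. Then, as $\ep\to0$,
\begin{itemize}
\item[(a)] $\liminf\phi(Y,\ep)/\Lambda(\ep)>0$ if and only if
$\liminf\phi^\Pi(Y,\ep)/\Lambda(\ep)>0$ a.s.;
\item[(b)] $\limsup\phi(Y,\ep)/\Lambda(\ep)<\infty$ if and only if
$\limsup\phi^\Pi(Y,\ep)/\Lambda(\ep)<\infty$ a.s.
\end{itemize}
\end{corollary}

This is Conjecture 5.1 of \cite{ALL}. It is stated there for vectors in a dual
Banach space, and $T$ is then a countable norming set. The ``only if'' part of
(a) and the ``if'' part of (b) are proved in \cite{ALL}; the other two
implications were left open. In view of the Gaussian theorem of Kuelbs and Li
\cite{KL} (see \cite[Proposition 1.1]{ALL}), the corollary turns the small
deviation problem for a symmetric stable vector into an equivalent entropy
problem for a random operator.

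Without symmetry, neither \eqref{eq:Y} nor Anderson's inequality is available.
If $V'$ is an independent copy of $V$, one always has
\begin{equation}\label{eq:sym}
\phi(V-V',2\ep)\le2\phi(V,\ep).
\end{equation}
Our third theorem, which is deduced from Theorem \ref{th:cond}, is a converse.

\begin{theorem}\label{th:skew}
Let $1<\a<2$. There is a constant $c_4$, depending only on $\a$, such that for
every strictly $\a$-stable process $V$ indexed by a countable set and every
$\ep>0$,
\begin{equation}\label{eq:skew}
\phi(V,c_4\ep)\le c_4\Big(1+\sum_{j\ge0}\phi(V-V',2^j\ep)\Big).
\end{equation}
\end{theorem}

Suppose that $\phi(V-V',\ep)$ has the order of a function $\Lambda$ as in
Corollary \ref{cor:ALL}. Then the sum in \eqref{eq:skew} has that order too, and
hence so does $\phi(V,\ep)$. Every rate of this form known for a symmetric
$\a$-stable integral with $1<\a<2$ thus holds for any skewness intensity. The
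example of a positive stable variable shows that this is false for $\a<1$.

We close this section with some notation. For $j\in\Z_+^N$, where
$\Z_+=\{0,1,\dots\}$, we put $|j|=j_1+\dots+j_N$. For $m\in\Z_+$ we put
$\bar m=m+1$. The symbols $|\cdot|_1$ and $|\cdot|_2$ denote the $\ell^1$ and
Euclidean norms. The letter $c$ is a positive and finite constant that may
change from line to line, and $A\asymp B$ means that $A/c\le B\le cA$. In
Sections \ref{sec:cond} and \ref{sec:skew} constants depend on $\a$ only.

\section{Wavelet coefficients and the lower bound}\label{sec:low}

In this section $\beta\equiv0$ and $q=N\ge2$. We write
\begin{equation}\label{eq:delta}
\de=H_1-1/\a\in(0,1/2),\qquad a=1-\de ,
\end{equation}
and note that $a>1/2$ and $a\a>1$. Define
$u:L^1([0,1]^N)\to L^\a(\R^N)$ by $uz=\int z(t)h_H(t,\cdot)\,dt$. Then
$\int z(t)X(t)\,dt$ is symmetric stable with scale parameter $\|uz\|_\a$. The
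entropy number $e_m(u)$ is the infimum of the $r$ for which the image of the
unit ball is covered by $2^{m-1}$ balls of radius $r$.

\begin{proposition}\label{prop:low}
For all large $m$,
\begin{equation}\label{eq:ent}
e_m(u)\ge c\,m^{-1-\de}(\log m)^{(N-1)(1+\de)+1/2}.
\end{equation}
Consequently $\phi(X,\ep)\ge c\,\ep^{-1/H_1}|\log\ep|^\gamma$ for all small
$\ep$.
\end{proposition}

The second assertion follows from the first by the following result of
\cite{LL,Au}, stated in \cite[Proposition 1.2(a)]{ALL}. Let $1<\a<2$, let $E$ be
a Banach space, and let $V$ be an $E'$-valued vector with
$\E e^{i\langle z,V\rangle}=\exp(-\|uz\|_\a^\a)$ for an operator
$u:E\to L^\a$. If $e_m(u)\ge c\,m^{1/\a-1/\tau-1}(\log m)^{\theta/\tau}$ for
large $m$, then $-\log\P(\|V\|_{E'}<\ep)\ge c\,\ep^{-\tau}|\log\ep|^\theta$ for
small $\ep$. We take $\tau=1/H_1$ and $\theta=\gamma$.

The bound \eqref{eq:ent} is a dual counterpart of the entropy estimates of
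\cite{BNU}, where it is shown that a small ball inequality with random
coefficients is enough for such problems. We give a direct proof by Riesz
products, whose use in this context goes back to \cite{Te}. We need the
following objects.

\begin{itemize}
\item[(i)] $\psi$ is a $C^1$ Daubechies wavelet with support in $[0,L]$ and at
least three vanishing moments. As in \cite{ARX},
$\psi^H(x)=\int(x-y)_+^\de\psi(y)\,dy$. This function is continuous and not
identically zero, and it vanishes on $(-\infty,0]$. By Taylor's formula,
$|\psi^H(x)|\le c(1+|x|)^{-2}$. We fix $j_0\ge1$ such that $\psi^H$ does not
vanish identically on $[0,2^{j_0-1}]$.

\item[(ii)] For large $n$, $\cD_n$ is the set of $(j,k)\in\Z_+^N\times\Z_+^N$
such that $|j|=n$ and, for all $\ell$, $j_\ell\ge j_0$ and
$k_\ell<2^{j_\ell-1}$. Its cardinality is $D\asymp n^{N-1}2^n$. We put
\[
\psi_{j,k}(s)=\prod_\ell\psi(2^{j_\ell}s_\ell-k_\ell),\qquad
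\psi^H_{j,k}(t)=\prod_\ell\psi^H(2^{j_\ell}t_\ell-k_\ell).
\]
By the choice of $j_0$, $\int_{[0,1]^N}(\psi^H_{j,k})^2\ge c\,2^{-n}$ on
$\cD_n$.

\item[(iii)] For $z\in L^1([0,1]^N)$, the vector $w(z)\in\R^{\cD_n}$ has
coordinates $w_{j,k}(z)=\int z\,\psi^H_{j,k}$.
\end{itemize}

\begin{lemma}\label{lem:coef}
For every $z$, one has
$|w(z)|_1\le c\,2^{n(1+\de)}n^{(N-1)/2}\|uz\|_\a$.
\end{lemma}

\begin{lemma}\label{lem:riesz}
Put $\varrho=2^{-n}n^{1-N/2}$. There are constants $c_5,c_6,c_7$ with the
following property. For all large $n$ there are a set
$G\subseteq\{-1,1\}^{\cD_n}$ with at least $c_52^D$ elements and functions
$z_\xi$, $\xi\in G$, such that
\[
\|z_\xi\|_1\le c_6,\qquad |w(z_\xi)|_2\le c_6\varrho\sqrt D,\qquad
\langle\xi,w(z_\xi)\rangle\ge c_7\varrho D .
\]
\end{lemma}

We first derive the proposition from these two lemmas.

\begin{proof}[Proof of Proposition \ref{prop:low}]
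Let $r=c\,n^{1/2}2^{-n(1+\de)}$. Since $\varrho D\asymp n^{N/2}$, Lemma
\ref{lem:coef} lets us choose $c$ so small that $\|uz\|_\a\le2r$ implies
$|w(z)|_1\le c_7\varrho D/2$. Suppose that $M$ balls of radius $r$ cover
$\{uz_\xi:\xi\in G\}$. If $uz_\xi$ and $uz_{\xi'}$ lie in the same ball, then
\[
\langle\xi,w(z_{\xi'})\rangle\ge
\langle\xi,w(z_\xi)\rangle-|w(z_\xi-z_{\xi'})|_1\ge c_7\varrho D/2 .
\]
For fixed $\xi'\in G$, Hoeffding's inequality shows that the proportion of sign
vectors $\xi$ with this property is at most $\exp\{-c_7^2D/(8c_6^2)\}$. Hence
$M\ge c_5e^{cD}$, and $e_m(u)\ge r/c_6$ for all $m\le cD$. As
$D\asymp n^{N-1}2^n$, this gives \eqref{eq:ent}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:coef}]
For $(j,k)\in\cD_n$ the function $\psi_{j,k}$ is supported in $[0,L+1]^N$, and a
change of variables gives
$\int h_H(t,s)\psi_{j,k}(s)\,ds=2^{-n(1+\de)}\psi^H_{j,k}(t)$. Let
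$\theta_{j,k}$ be the sign of $w_{j,k}(z)$ and $p=\a/(\a-1)$. Then
\[
|w(z)|_1=2^{n(1+\de)}\int(uz)\sum_{\cD_n}\theta_{j,k}\psi_{j,k}
\le2^{n(1+\de)}\|uz\|_\a\Big\|\sum_{\cD_n}\theta_{j,k}\psi_{j,k}\Big\|_p .
\]
The wavelets form an unconditional basis of $L^p(\R)$ \cite{Me}. Using this and
Khintchine's inequality in each variable, the last norm is at most
$c\,\|(\sum\psi_{j,k}^2)^{1/2}\|_p$. For fixed $j$ the supports have bounded
overlap, so that $\sum\psi_{j,k}^2\le c\,n^{N-1}$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:riesz}]
Let $\xi$ be uniformly distributed on $\{-1,1\}^{\cD_n}$. Let
$\vartheta=\eta_0\bar n^{1-N/2}$, where $\eta_0$ is a small constant, and set
\[
z_\xi(t)=\prod_{\cD_n}\big(1+\vartheta\,\xi_{j,k}\psi^H_{j,k}(t)\big)-1,
\qquad t\in[0,1]^N .
\]
For $\eta_0$ small the product is nonnegative. Its mean is $1$, so
$\E\|z_\xi\|_1\le2$. Moreover
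$\E[\xi_{j,k}z_\xi(t)]=\vartheta\psi^H_{j,k}(t)$, which gives
\begin{equation}\label{eq:m1}
\E\langle\xi,w(z_\xi)\rangle
=\vartheta\sum_{\cD_n}\int_{[0,1]^N}(\psi^H_{j,k})^2\ge c\,\varrho D .
\end{equation}
Let $K(t,t')=\sum_{\cD_n}|\psi^H_{j,k}(t)\psi^H_{j,k}(t')|$. For real $x,y$ we
have
\[
\sum_{k\in\Z}(1+|x-k|)^{-2}(1+|y-k|)^{-2}\le c(1+|x-y|)^{-2}.
\]
Therefore $K(t,t')\le c\,\kappa_n(|t_1-t_1'|,\dots,|t_N-t_N'|)$, where
$\kappa_n$ is the function of Lemma \ref{lem:kernel}. Next,
\[
\big|\E[z_\xi(t)z_\xi(t')]\big|
=\Big|\prod_{\cD_n}\big(1+\vartheta^2\psi^H_{j,k}(t)\psi^H_{j,k}(t')\big)-1\Big|
\le\vartheta^2K(t,t')\,e^{\vartheta^2K(t,t')}.
\]
If $\eta_0$ is small enough, Lemma \ref{lem:kernel} yields
\begin{equation}\label{eq:m2}
\E|w(z_\xi)|_2^2\le\vartheta^2\iint K^2e^{\vartheta^2K}\,dt\,dt'
\le c\,\vartheta^2n^{N-1}2^{-n}\le c\,\varrho^2D .
\end{equation}
In particular $\E\langle\xi,w(z_\xi)\rangle^2\le c\,\varrho^2D^2$. By
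\eqref{eq:m1} and the Paley--Zygmund inequality, there are constants $c_5,c_7$
such that the third inequality of the lemma holds with probability at least
$3c_5$. By Markov's inequality, each of the first two fails with probability at
most $c_5$ when $c_6$ is large.
\end{proof}

\section{Optimality of the lower bound}\label{sec:up}

This section contains the proof of Theorem \ref{th:lfss}, taking Theorem
\ref{th:skew} for granted. The main step is the next proposition.

\begin{proposition}\label{prop:up}
If $\beta\equiv0$ and $q=N\ge2$, then
$\phi(X,\ep)\le c\,\ep^{-1/H_1}|\log\ep|^\gamma$ for all small $\ep$.
\end{proposition}

Up to a constant factor we may assume that $X$ is given by \eqref{eq:Y}, with
$S=\R^N$ and $f_t=h_H(t,\cdot)$. We keep the notation \eqref{eq:delta}. For
$x\in[0,1]$ and an integer $j\ge-1$, let $x^{(j)}=2^{-j}\lfloor2^jx\rfloor$; in
particular $x^{(-1)}=0$. For $m\in\Z_+$ let $X_m$ be the process \eqref{eq:Y}
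with kernel
\[
K_m(t,s)=\sum_{|j|=m}\ \prod_{\ell=1}^N
\Big\{\big(t_\ell^{(j_\ell)}-s_\ell\big)_+^\de
-\big(t_\ell^{(j_\ell-1)}-s_\ell\big)_+^\de\Big\}.
\]
At a dyadic point $t$ the sum $\sum_mX_m(t)$ is finite and telescopes to $X(t)$.
Hence $\|X\|\le\sum_m\|X_m\|$. The process $X_m$ is a linear image of the
increments of $X$ over the dyadic rectangles of volume $2^{-m}$ in $[0,1]^N$,
and there are at most
\[
d_m=\bar m^{N-1}2^m
\]
of these. Also, $\|X_m\|$ is a maximum over the grid of mesh $2^{-m}$, which has
at most $2^{N\bar m}$ points.

\begin{lemma}\label{lem:layer}
There is a constant $c_8$ such that, for all $m\in\Z_+$ and $0<x\le d_m$,
\[
\P\big(\|X_m\|\le c_8\,2^{-m\de}\,\bar m^{N-1/2}x^{-1/\a}\big)
\ge(1-2^{-m-1})\,e^{-c_8x}.
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:up}]
Put
\[
\ep_n=2^{-n\de}\bar n^{N-1/2}d_n^{-1/\a}
=2^{-nH_1}\bar n^{N-1/2-(N-1)/\a}.
\]
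Fix $n$. For $m\ge n$ apply Lemma \ref{lem:layer} with
$x_m=d_n2^{-\a\de(m-n)/2}$. This gives
\[
\P\big(\|X_m\|\le c_8(1+m-n)^N2^{-\de(m-n)/2}\ep_n\big)
\ge(1-2^{-m-1})e^{-c_8x_m}.
\]
For $m<n$ apply it with $x=d_m$, and then use Lemma \ref{lem:mix}(b) with
$\theta=4^{m-n}$. Since $\ep_m\le2^{n-m}\ep_n$, we get
\[
\P\big(\|X_m\|\le c_82^{m-n}\ep_n\big)
\ge(1-2^{-m-1})\exp\{-d_m(c_8+(n-m)\log4)\}.
\]
These radii add up to at most $c\,\ep_n$, and the exponents add up to at most
$c\,d_n$. By Lemma \ref{lem:mix}(a), $\phi(X,c\,\ep_n)\le c\,d_n$. Finally
$\ep_{n+1}\asymp\ep_n$ and $d_n\asymp\ep_n^{-1/H_1}|\log\ep_n|^\gamma$ for large
$n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:layer}]
Let $t_1\in[0,1]$, $s_1\in\R$ and $j\in\Z_+$. Use the subadditivity of
$y\mapsto y_+^\de$ when $|t_1-s_1|\le2^{2-j}$, and the mean value theorem
otherwise. This gives
\begin{align*}
\big|(t_1^{(j)}-s_1)_+^\de-(t_1^{(j-1)}-s_1)_+^\de\big|
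&\le c\,2^{-j\de}(1+2^j|t_1-s_1|)^{-a}\\
&\le c\,2^{-j\de}(1+|s_1|)^{-a}\big(1+2^j(|t_1-s_1|\wedge1)\big)^{-a}.
\end{align*}
Put $v(s)=\prod_\ell(1+|s_\ell|)^{-a}$ and
$k_t(s)=\kappa_m(|t_1-s_1|\wedge1,\dots,|t_N-s_N|\wedge1)$. Then
\begin{equation}\label{eq:Km}
|K_m(t,s)|\le c\,2^{-m\de}v(s)k_t(s).
\end{equation}
The points $(z_i,s_i)=(\rho_iv(s_i),s_i)$ form a Poisson process with intensity
$z^{-1-\a}dz\,v(s)^\a ds$, and $\int v^\a<\infty$ because $a\a>1$. Let
$z_0=x^{-1/\a}$. The event $\Omega_0$ that all $z_i\le z_0$ has probability
$e^{-cx}$. Given $\Omega_0$, the points form a Poisson process restricted to
$\{z\le z_0\}$.

Let $R(t)=\sum_i(z_i/z_0)^2k_t(s_i)^2$ and $\theta=\eta\,\bar m^{3-2N}$, with
$\eta$ as in Lemma \ref{lem:kernel}. Since $k_t\le\bar m^{N-1}$, we have
$\theta k_t^2\le\eta\,\bar m^{2-N}k_t$. The image of $v^\a ds$ under
$s\mapsto(|t_\ell-s_\ell|\wedge1)_\ell$ satisfies the hypothesis of that lemma,
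uniformly in $t$. Hence, using $x\le d_m$,
\begin{align*}
\log\E\big[e^{\theta R(t)}\mid\Omega_0\big]
&\le\theta\int_0^{z_0}(z/z_0)^2z^{-1-\a}dz\int k_t^2e^{\theta k_t^2}v^\a ds\\
&\le c\,\theta\,x\,\bar m^{N-1}2^{-m}\le c\,\bar m .
\end{align*}
By Markov's inequality and a union bound over the grid, the event
$\{\max_tR(t)\le c\,\bar m^{2N-2}\}$ has conditional probability at least
$1-2^{-m-2}$ if $c$ is large. On this event, by \eqref{eq:Km}, the variances of
the Gaussian variables $X_m(t)$ given $\Pi$ are at most
$c\,2^{-2m\de}z_0^2\bar m^{2N-2}$. A second union bound shows that
$\|X_m\|\le c\,2^{-m\de}z_0\bar m^{N-1/2}$, except with conditional probability
$2^{-m-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lfss}]
Whatever $\beta$ is, $2^{-1/\a}(X-X')$ is the symmetric LFSS with the same
indices. By \eqref{eq:sym} and Theorem \ref{th:skew}, we may therefore assume
$\beta\equiv0$, provided that we prove the upper bound in the form
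\begin{equation}\label{eq:global}
\phi(X,\ep)\le c\,\ep^{-1/H_1}\log^\gamma(2+1/\ep)\qquad\text{for all }\ep>0 .
\end{equation}

Suppose that $q=N$. For small $\ep$, both bounds come from \cite{LS} if $N=1$,
and from Propositions \ref{prop:low} and \ref{prop:up} if $N\ge2$. The supremum
of a bounded $\a$-stable process has finite moments of all orders less than $\a$
\cite{ST}, and $1/H_1<\a$. Hence \eqref{eq:global} holds for large $\ep$. The
remaining values of $\ep$ are covered by monotonicity.

Suppose now that $q<N$. Setting $t_{q+1}=\dots=t_N=1$ gives a multiple of the
$q$-parameter LFSS, which proves the lower bound. We prove \eqref{eq:global} by
induction on $N\ge q$. Let $\widehat X$ be the LFSS with indices
$H_1,\dots,H_{N-1}$. For $j\in\Z_+$ and $0\le k<2^j$, the field
\[
\Delta_{j,k}=X\big(\cdot\,,(k+1)2^{-j}\big)-X\big(\cdot\,,k2^{-j}\big)
\]
has the law of $c\,2^{-jH_N}\widehat X$, because $h_H$ is a tensor product. The
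binary expansion of $t_N$ shows that $\|X\|\le\sum_j\max_k\|\Delta_{j,k}\|$.
Choose $H'\in(H_1,H_N)$. We require
$\|\Delta_{j,k}\|\le c\,\ep\,2^{-j(H_N-H')}$ for all $j,k$, with $c$ small, and
apply Lemma \ref{lem:mix}(a). This gives
\[
\phi(X,\ep)\le\sum_{j\ge0}2^j\phi\big(\widehat X,c\,\ep\,2^{jH'}\big)
\le c\,\ep^{-1/H_1}\log^\gamma(2+1/\ep)\sum_{j\ge0}2^{j(1-H'/H_1)} ,
\]
and the last series converges.
\end{proof}

\section{Proof of Theorem \ref{th:cond}}\label{sec:cond}

The idea is that the conditional small deviation function is Lipschitz, for the
$\ell^1$ norm, in the logarithms of the conditional variances, and that these
logarithms have exponential tails. We use the following inequality of Maurey
\cite{Mau}. Let $\zeta=(\zeta_1,\dots,\zeta_n)$ have independent coordinates
with density $e^{-|x|}/2$. Let $\omega(x)=x^2/36$ for $|x|\le4$ and
$\omega(x)=\frac29(|x|-2)$ otherwise. Then, for every bounded measurable $F$,
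\begin{equation}\label{eq:tau}
\E\exp\Big(\inf_{y\in\R^n}\Big\{F(y)+\sum_i\omega(\zeta_i-y_i)\Big\}\Big)
\cdot\E e^{-F(\zeta)}\le1 .
\end{equation}
Note that $\omega(x)\ge\frac29(|x|-2)_+$ for all $x$.

\begin{proof}[Proof of Theorem \ref{th:cond}]
First suppose that $T$ is finite and that the $f_t$ are simple functions,
constant on disjoint sets $S_1,\dots,S_n$ of finite positive measure and zero
elsewhere. The sums $\sum_{s_k\in S_i}\rho_k^2$ are independent positive
$(\a/2)$-stable variables. So, given $\Pi$, the vector $Y$ has the law of
$\sum_iA_i^{1/2}g_ix_i$. Here the $x_i\in\R^T$ are deterministic, and the $A_i$
are $\Pi$-measurable independent copies of a variable $A$ with
$\E e^{-\la A}=\exp(-\la^{\a/2})$. For $b\in\R^n$ put
\[
Q(b,\ep)=-\log\P\Big(\Big\|\sum_ie^{b_i/2}g_ix_i\Big\|\le\ep\Big).
\]
We claim that for all $b,b'\in\R^n$ and $M\ge0$,
\begin{equation}\label{eq:lip}
Q(b,e^{M/2}\ep)\le Q(b',\ep)+\frac12\sum_i(b_i-b_i'-M)_+ .
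\end{equation}
Indeed, let $b_i''=b_i\wedge(b_i'+M)$. Anderson's inequality and scaling give
$Q(b'',e^{M/2}\ep)\le Q(b',\ep)$. Moreover, the centered normal density with
variance $e^{b_i}$ is at least $e^{-(b_i-b_i'')/2}$ times the one with variance
$e^{b_i''}$. This proves \eqref{eq:lip}.

Let $\Theta:\R\to\R$ be the increasing continuous function such that
$\Theta(\zeta_1)$ has the law of $\log A$. It is classical \cite{Zo} that
$\P(A>y)\asymp y^{-\a/2}$ as $y\to\infty$, and that
$-\log\P(A\le y)\asymp y^{-\a/(2-\a)}$ as $y\to0$. Hence
\[
\Theta(x)=\frac2\a\,x_+-\frac{2-\a}\a\log\big(1+(-x)_+\big)+O(1).
\]
There is thus a constant $c_9\ge1$ such that
\[
|\Theta(x)-\Theta(y)|\le c_9(1+|x-y|)\le3c_9+c_9(|x-y|-2)_+ .
\]
Apply $\Theta$ coordinatewise, and put $F(y)=Q(\Theta(y),\ep)\ge0$ and
$G(x)=Q(\Theta(x),e^{3c_9/2}\ep)$. With $\theta=4/(9c_9)\le1$, inequality
\eqref{eq:lip} with $M=3c_9$ gives
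\[
\theta\,G(x)\le F(y)+\sum_i\omega(x_i-y_i)\qquad\text{for all }x,y\in\R^n .
\]
The same holds with $G\wedge k$ and $F\wedge k$ in place of $G$ and $F$. Apply
\eqref{eq:tau} to $F\wedge k$ and let $k\to\infty$. We obtain
$\E e^{\theta G(\zeta)}\le1/\E e^{-F(\zeta)}=e^{\phi(Y,\ep)}$. This implies
\eqref{eq:cond} with $c_3=\max\{e^{3c_9/2},1/\theta\}$.

Next let $T$ be finite and the $f_t$ arbitrary. Choose simple functions
$f_t^{(m)}\to f_t$ in $L^\a$. The variable
$\sum_i\rho_i^2(f_t-f_t^{(m)})^2(s_i)$ has the law of
$c\,\|f_t-f_t^{(m)}\|_\a^2A$. So, along a subsequence, the conditional
covariance matrices converge almost surely. A centered Gaussian law on $\R^T$
gives no mass to a set $\{\|x\|=r\}$ with $r>0$. Hence the conditional small
ball probabilities converge almost surely, and their means converge as well.
Fatou's lemma gives \eqref{eq:cond}. For countable $T$, exhaust $T$ by finite
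sets and use monotone convergence.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ALL}]
Use Markov's inequality, first with $\E e^{-\phi^\Pi(Y,\ep)}=e^{-\phi(Y,\ep)}$
and then with \eqref{eq:cond}. Each of the events
\[
\{\phi^\Pi(Y,\ep)<\phi(Y,\ep)-x\},\qquad
\{\phi^\Pi(Y,c_3\ep)>c_3(\phi(Y,\ep)+x)\}
\]
has probability at most $e^{-x}$. Take $\ep=2^{-n}$ and $x=n$. By the
Borel--Cantelli lemma and monotonicity, almost surely, for all small $\ep$,
\[
\phi(Y,2\ep)-c|\log\ep|\le\phi^\Pi(Y,\ep)\le
c_3\,\phi\big(Y,\ep/(2c_3)\big)+c|\log\ep| .
\]
Since $\Lambda$ is regularly varying and $|\log\ep|=o(\Lambda(\ep))$, all four
implications follow.
\end{proof}

\section{Proof of Theorem \ref{th:skew}}\label{sec:skew}

We multiply the jumps of $V$ by independent positive weights. We then show that,
for a typical family of jumps, a cheap change of the weights cancels the sum.
By monotone convergence we may assume that $T$ is finite, so that $V$ is a
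vector in $\R^d$ with the maximum norm. Let $B$ be the unit ball of the dual
norm, and put $f_t(y)=\langle y,t\rangle$.

Let $U,U_1,U_2,\dots$ be independent with density
$p(x)=\frac{15}{16}(1-x^2)^2$ on $(-1,1)$. Let $\mu$ be the L\'evy measure of
$V$ divided by $\E(1+U)^\a$. In polar coordinates it has the form
$\rho^{-1-\a}d\rho\,\sigma(d\theta)$. For $r>0$ let $\mu_r$ be its restriction
to $\{\|y\|>r\}$, and let $\cN=\sum_i\de_{y_i}$ be a Poisson process with
intensity $\mu_r$, independent of the $U_i$. Put
\[
V_r=\sum_i(1+U_i)y_i-\int y\,\mu_r(dy).
\]
The image of $\mu\otimes p$ under $(y,x)\mapsto(1+x)y$ is the L\'evy measure of
$V$, and $\E V=0$. Characteristic functions therefore show that $V_r\to V$ in
law as $r\to0$.

For a finite or square summable family $\mathbf y=(y_i)$ and $\la>0$, let
\[
F(\mathbf y,\la)=-\log\E\exp\Big(-\la\Big\|\sum_ig_iy_i\Big\|\Big),
\]
where the expectation is over the $g_i$ only. By Anderson's inequality, $F$
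increases when points are added. Let $\Pi$ be a Poisson process with intensity
$2\mu$ and put $\bar F(\la)=\E F(\Pi,\la)$. Finally let $I(x)=-\log(1-x^2)$ and
\begin{equation}\label{eq:W}
W=\min_{x_i\in(-1,1)}\Big\{\sum_iI(x_i)
+\la\Big\|\sum_i(1+x_i)y_i-\int y\,\mu_r(dy)\Big\|\Big\}.
\end{equation}

\begin{lemma}\label{lem:W}
For every $\la>0$, one has
$\limsup_{r\to0}\E W\le c\sum_{j\ge0}\bar F(2^{-j}\la)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:skew}]
Apply Lemma \ref{lem:weights} conditionally on $\cN$, with the minimizer in
\eqref{eq:W}. By Jensen's inequality,
\[
-\log\E e^{-2\la\|V_r\|}\le c\,\E W+2\,\E F(\cN,\la)
\le c\,\E W+2\bar F(\la).
\]
Letting $r\to0$ and using Lemma \ref{lem:W}, we get
\begin{equation}\label{eq:lap}
-\log\E e^{-2\la\|V\|}\le c\sum_{j\ge0}\bar F(2^{-j}\la).
\end{equation}
The vector $Y=\sum_{y_i\in\Pi}g_iy_i$ is of the form \eqref{eq:Y}. Comparing
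L\'evy measures shows that it has the law of $c(V-V')$. Clearly
$F(\Pi,\la)\le\phi^\Pi(Y,\ep)+\la\ep$ for all $\ep>0$. Theorem \ref{th:cond} and
Jensen's inequality thus give
\[
\bar F(\la)\le c\,\{\phi(V-V',\ep)+\la\ep\}\qquad\text{for all }\la,\ep>0 .
\]
Use this with $(2^{-j}\la,2^{j/2}\ep)$ in the $j$-th term of \eqref{eq:lap}. Put
$K=1+\sum_{j\ge0}\phi(V-V',2^j\ep)$, which we may assume finite, and choose
$\la=K/\ep$. We obtain $\E e^{-2\la\|V\|}\ge e^{-c_{10}K}$ for a constant
$c_{10}\ge1$. Therefore
\[
\P(\|V\|\le c_{10}\ep)\ge e^{-c_{10}K}-e^{-2c_{10}K}\ge e^{-(c_{10}+1)K},
\]
which proves \eqref{eq:skew}.
\end{proof}

The proof of Lemma \ref{lem:W} needs one more estimate. It uses the
symmetrization with a quadratic offset of \cite{LRS}. We write $\nu(f)$ for
$\int f\,d\nu$.

\begin{lemma}\label{lem:offset}
Let $b:\R\to[-1,1]$ be $1$-Lipschitz with $b(0)=0$, and let $0<\theta\le1$. Then
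\[
\E\sup_{t\in\la B}\Big\{(\mu_r-\cN)\big(b(f_t)\big)
-\theta\,\mu_r\big(b(f_t)^2\big)\Big\}\le\frac{2\pi}\theta\,\bar F(\la).
\]
\end{lemma}

\begin{proof}
Let $b_*=b-\theta b^2/2$. This function is $2$-Lipschitz, and $b_*^2\le4b^2$.
The expression in braces equals
\[
(\mu_r-\cN)\big(b_*(f_t)\big)-\frac\theta2(\mu_r+\cN)\big(b(f_t)^2\big).
\]
By Jensen's inequality, the expected supremum can only increase if $\mu_r$ is
replaced by an independent copy $\cN'$ of $\cN$. Given the points $(y_i)$ of
$\cN+\cN'$, the measure $\cN'-\cN$ gives them independent symmetric signs. By
Jensen's inequality again, these signs may be replaced by $\sqrt{\pi/2}\,g_i$.
The left side of the lemma is therefore at most
\[
\E\sup_{t\in\la B}\sum_i\Big\{\sqrt{\frac\pi2}\,g_ib_*(f_t(y_i))
-\frac\theta8b_*(f_t(y_i))^2\Big\}
=\frac{2\pi}\theta\,\E\sup_{t\in\la B}\sum_i
\Big\{g_i\Gamma(f_t(y_i))-\frac12\Gamma(f_t(y_i))^2\Big\},
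\]
where $\Gamma=\theta b_*/\sqrt{8\pi}$ is $1$-Lipschitz. By Lemma
\ref{lem:wills}, the last expectation is at most
$\E F(\cN+\cN',\la)\le\bar F(\la)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:W}]
Let $\Phi(v)=\sup_{|x|<1}\{xv-I(x)\}$. This function is even and convex, and
$0<\Phi(v)\le v^2\wedge|v|$ for $v\ne0$. Its derivative is
$\Phi'(v)=v/(1+\sqrt{1+v^2})$. Write
$\la\|y\|=\max_{t\in\la B}\langle-y,t\rangle$ in \eqref{eq:W}. The minimax
theorem gives
\begin{equation}\label{eq:dual}
W=\max_{t\in\la B}\big\{\mu_r(f_t)-\cN\big(f_t+\Phi(f_t)\big)\big\}.
\end{equation}

For $M\ge2$ put $\varphi(v)=(v+\Phi(v))\wedge M$ and $\chi(v)=\varphi(v)-v$.
Then $\chi=\Phi$ on $(-\infty,1]$ and $|\chi(v)|\le v^2\wedge|v|$ for all $v$.
Also $\chi\to\Phi$ pointwise as $M\to\infty$. Since $1<\a<2$, dominated
convergence allows us to fix $M=M(\a)$ such that
\begin{equation}\label{eq:chi}
\int_0^\infty\chi(\rho)\rho^{-1-\a}d\rho>0\qquad\text{and}\qquad
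\int_0^\infty\chi(-\rho)\rho^{-1-\a}d\rho>0 .
\end{equation}
From \eqref{eq:dual},
\begin{equation}\label{eq:W2}
W\le\sup_{t\in\la B}\big\{(\mu_r-\cN)\big(\varphi(f_t)\big)
-\mu_r\big(\chi(f_t)\big)\big\}.
\end{equation}

We now cut $\varphi$ into bounded pieces. For $v<0$ we have
$0<1+\Phi'(v)\le2/(2+|v|)$, and $\varphi$ is constant on $[M,\infty)$. Hence
$0\le\varphi'(v)\le c/(1+|v|)$ almost everywhere. Let $\pi_j$ be the projection
of $\R$ onto $[-2^j,2^j]$ for $j\ge0$, and let $\pi_{-1}=0$. Define $b_j$ by
\[
c_{11}\,b_j(2^{-j}v)=\varphi(\pi_jv)-\varphi(\pi_{j-1}v),\qquad j\ge0 .
\]
If $c_{11}$ is large, every $b_j$ satisfies the hypotheses of Lemma
\ref{lem:offset}. Moreover $\varphi(v)=c_{11}\sum_jb_j(2^{-j}v)$, and all the
terms have the same sign.

Put $m(t)=\int|f_t(\theta)|^\a\sigma(d\theta)$. Integrating along rays and using
$|b_j(v)|\le1\wedge|v|$ and \eqref{eq:chi}, we find
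\[
\mu\big(b_j(2^{-j}f_t)^2\big)\le c\,2^{-j\a}m(t),\qquad
\mu\big(\chi(f_t)\big)\ge c\,m(t).
\]
For $t\in\la B$, the numbers $\mu(\chi(f_t))$ and $\mu_r(\chi(f_t))$ differ by
at most $o_r=\la^2\int_{\|y\|\le r}\|y\|^2\mu(dy)$, which tends to $0$ with $r$.
So there is a constant $\theta_0\in(0,1]$ such that
\[
\mu_r\big(\chi(f_t)\big)\ge
c_{11}\theta_0\sum_{j\ge0}\mu_r\big(b_j(2^{-j}f_t)^2\big)-o_r,
\qquad t\in\la B .
\]
Inserting this in \eqref{eq:W2} gives
\[
W\le o_r+c_{11}\sum_{j\ge0}\ \sup_{t\in2^{-j}\la B}
\Big\{(\mu_r-\cN)\big(b_j(f_t)\big)-\theta_0\,\mu_r\big(b_j(f_t)^2\big)\Big\}.
\]
Each supremum is nonnegative, and Lemma \ref{lem:offset} completes the proof.
\end{proof}

\appendix
\section{Technical lemmas}

The first lemma is used in both bounds for LFSS.

\begin{lemma}\label{lem:kernel}
Let $N\ge2$ and $a>1/2$. For $m\in\Z_+$ and $x\in[0,1]^N$ put
\[
\kappa_m(x)=\sum_{j\in\Z_+^N,\ |j|=m}\ \prod_{\ell=1}^N(1+2^{j_\ell}x_\ell)^{-a}.
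\]
Then $\kappa_m\le\bar m^{N-1}$. Moreover there are constants $\eta,c$, depending
only on $N$ and $a$, with the following property. If a measure $\nu$ on
$[0,1]^N$ satisfies $\nu(\prod_\ell[0,2^{-k_\ell}])\le C2^{-|k|}$ for all
$k\in\Z_+^N$, then
\[
\int\kappa_m^2\exp\big(\eta\,\bar m^{2-N}\kappa_m\big)\,d\nu
\le c\,C\,\bar m^{N-1}2^{-m}.
\]
\end{lemma}

\begin{proof}
The sum has at most $\bar m^{N-1}$ terms, which gives the first bound. Up to a
$\nu$-null set, the cube is the union of the boxes
$Q_k=\prod_\ell(2^{-k_\ell-1},2^{-k_\ell}]$. Fix $k$ and write $|k|=m+s$. On
$Q_k$ the term of index $j$ is at most $c\,2^{-ai}$, where
$i=\sum_\ell(j_\ell-k_\ell)_+$. Since $\sum_\ell(k_\ell-j_\ell)_+=i+s$, we have
$i\ge(-s)_+$, and at most $(2i+2|s|+1)^{N-1}$ indices $j$ give the same $i$.
Summing over $i$,
\[
\kappa_m\le c\,(1+|s|)^{N-1}2^{-a(-s)_+}\qquad\text{on }Q_k .
\]
Use this bound when $s\le m$ and the first bound when $s>m$. We get
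$\bar m^{2-N}\kappa_m\le c(1+s_+)$. So for small $\eta$ the exponential is at
most $c\,2^{s_+/2}$ on $Q_k$. At most $\bar m^{N-1}(1+|s|)^{N-1}$ indices $k$
give the same $s$. The integral is therefore at most
\[
c\,C\,\bar m^{N-1}2^{-m}\sum_{s\in\Z}(1+|s|)^{3N-3}\,
2^{-s-2a(-s)_++s_+/2},
\]
and this series converges because $2a>1$.
\end{proof}

Part (a) of the next lemma is known; see \cite{ENT}.

\begin{lemma}\label{lem:mix}
Let $Y_1,Y_2,\dots$ be processes of the form \eqref{eq:Y}, built from the same
$\Pi$ and $(g_i)$.
\begin{itemize}
\item[(a)] For all positive $\ep_m$, one has
$\P(\|Y_m\|\le\ep_m\text{ for all }m)\ge\prod_m\P(\|Y_m\|\le\ep_m)$.
\item[(b)] If $Y_1$ is a linear image of $d$ variables of the form \eqref{eq:Y},
then $\P(\|Y_1\|\le\theta\ep)\ge\theta^d\,\P(\|Y_1\|\le\ep)$ for
$0<\theta\le1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We may assume that there are finitely many processes and indices. Given
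$\Pi$, the inequality is Royen's Gaussian correlation inequality \cite{Ro}. By
Anderson's inequality, each $\P(\|Y_m\|\le\ep_m\mid\Pi)$ decreases when points
are added to $\Pi$. The Harris--FKG inequality for Poisson processes
\cite[Theorem 20.4]{LP} then gives the claim.

(b) Given $\Pi$, the process is a linear image of a standard Gaussian vector $g$
in $\R^d$. For every Borel set $K$, a change of variables gives
$\P(g\in\theta K)\ge\theta^d\,\P(g\in K)$.
\end{proof}

In the last two lemmas the vectors $y_1,\dots,y_n\in\R^d$ are deterministic, and
the notation is that of Section \ref{sec:skew}.

\begin{lemma}\label{lem:wills}
For every $1$-Lipschitz function $\Gamma:\R\to\R$,
\[
\E\sup_{t\in\la B}\sum_i\Big\{g_i\Gamma(f_t(y_i))
-\frac12\Gamma(f_t(y_i))^2\Big\}\le F(\mathbf y,\la).
\]
\end{lemma}

\begin{proof}
The Wills functional of a compact set $A\subset\R^n$ is
\[
\cW(A)=\E\exp\sup_{x\in A}\big\{\langle g,x\rangle-|x|_2^2/2\big\}
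=(2\pi)^{-n/2}\int e^{-\operatorname{dist}(x,A)^2/2}dx .
\]
Mourtada \cite{Mo} proved that $\cW(A')\le\cW(A)$ whenever $A'$ is the image of
$A$ under a $1$-Lipschitz map of $\R^n$. Take
$A=\{(f_t(y_i))_i:t\in\la B\}$. By this result and Jensen's inequality, the left
side of the lemma is at most $\log\cW(A)$.

The set $A$ is convex and symmetric. Hence the Legendre transform of the even
convex function $J(x)=|x|_2^2/2+\la\|\sum_ix_iy_i\|$ is
$J^*=\operatorname{dist}(\cdot,A)^2/2$. The functional Santal\'o inequality of
Ball (see \cite{AKM}) states that $\int e^{-J}\int e^{-J^*}\le(2\pi)^n$ for such
a function. This is exactly $\log\cW(A)\le F(\mathbf y,\la)$.
\end{proof}

\begin{lemma}\label{lem:weights}
There is an absolute constant $c$ such that, for all $y_0\in\R^d$ and
$x_1,\dots,x_n\in(-1,1)$,
\[
-\log\E e^{-2\la\|y_0+\sum_iU_iy_i\|}\le
c\Big\{\sum_iI(x_i)+\la\Big\|y_0+\sum_ix_iy_i\Big\|\Big\}+2F(\mathbf y,\la).
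\]
\end{lemma}

\begin{proof}
Let $p_x$ be the density of $x+(1-|x|)U$. For $0\le x<1$ and $|v|<1$,
\[
\frac{p_x(v)}{p(v)}=(1-x)^{-5}\Big(1-\frac{2x}{1+v}\Big)_+^2 .
\]
This ratio is at most $(1-x)^{-5}$. When $x\le1/2$, it differs from $1$ by at
most $cx/(1+v)$, so that $\int p_x^2/p\le1+cx^2$. These two bounds and symmetry
give $\int p_x^2/p\le e^{cI(x)}$ for all $|x|<1$. By the Cauchy--Schwarz and
triangle inequalities,
\[
e^{c\sum_iI(x_i)}\,\E e^{-2\la\|y_0+\sum_iU_iy_i\|}\ge
\Big(e^{-\la\|y_0+\sum_ix_iy_i\|}\,
\E e^{-\la\|\sum_i(1-|x_i|)U_iy_i\|}\Big)^2 .
\]
It remains to show that the last expectation is at least
$e^{-F(\mathbf y,\la)}$. We replace the variables $(1-|x_i|)U_i$ by $g_i$, one at
a time. If $R$ is a symmetric log-concave random vector, then
$v\mapsto\E e^{-\la\|vy_i+R\|}$ is even, and it is log-concave by Pr\'ekopa's
theorem. So it is nonincreasing in $|v|$. Also
$\P(|U|\le v)\ge v\ge\P(|g_i|\le v)$ for $0\le v\le1$, so that $|U|$ is
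stochastically smaller than $|g_i|$. Hence no replacement increases the
expectation.
\end{proof}

\end{document}
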